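\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem*{mainthrm}{Theorem \ref{thrm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\act}{\triangleright}
\newcommand{\toto}{\rightrightarrows}

\title{Double Groupoids, Hopfoids, and the Interchange Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ca\~nez described symplectic double groupoids as pairs of dual \emph{symplectic hopfoids}, which are groupoid-like objects built from canonical relations. We give a short proof of this correspondence. The core is exhibited as a symplectic quotient by one pullback formula and a dimension count, and the unit and antipode axioms come from a single instance of the interchange law.

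The original definition also asks that every composition be strongly transversal. We show that this clause has to be dropped: the compositions are always clean, but they are all strongly transversal only when the double source map is bijective.
\end{abstract}

\maketitle

\section{Introduction}

Let $G \toto N$ be a Lie groupoid. The cotangent lifts of its structure maps are canonical relations, and they make $T^*G \toto T^*N$ look like a groupoid in the symplectic ``category'' \cite{W}. At the same time $T^*G$ carries two compatible symplectic groupoid structures, one lifted from $G$ and one given by addition in the fibers. Ca\~nez \cite{C1} axiomatized the first picture under the name \emph{symplectic hopfoid} and related it to the second in general, extending Zakrzewski's description \cite{Z} of symplectic double groups. Our purpose is to give a short proof of his main result \cite[Theorem 3.8.1]{C1}:

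\begin{mainthrm}
Up to symplectomorphism, symplectic double groupoids are in bijection with pairs of dual symplectic hopfoids.
\end{mainthrm}

\subsection{Double Groupoids}
The argument in \cite{C1} starts from a lemma on the characteristic foliations of certain coisotropic submanifolds. That lemma uses the Poisson geometry of the side groupoids, the orthogonality of source and target fibers, and lagrangian bisections, and the later accounts \cite{C2,C3} also rest on it. The hopfoid axioms are then checked by separate subdivisions of squares. In the converse direction, the double groupoid axioms and the bijectivity of the correspondence are largely left to the reader.

Our proof has three steps.
\begin{itemize}
\item Multiplying by a lagrangian submanifold does not change the pullback of a multiplicative form. With a dimension count, this replaces the foliation lemma (Lemma~\ref{lem:red}).
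\item One use of the interchange law determines when the two products satisfy $u \circ z = v \cdot z$ (Lemma~\ref{lem:key}). The unit and antipode axioms are read off from the answer.
\item Conversely, the compatibility of product and coproduct yields a double groupoid, and the antipode axiom forces the base of the hopfoid to be its core.
\end{itemize}

Several ingredients are known. The core groupoid is due to Brown and Mackenzie \cite{BM}, and its symplectic structure to Mackenzie \cite{M}; we reprove both. The target, source and unit relations are those of Ca\~nez. The closest antecedent of our algebra is the construction by Andruskiewitsch and Natale \cite[\S1]{AN} of weak Hopf algebras from finite double groupoids. It contains the bijection in Lemma~\ref{lem:red}, the action \eqref{eq:act}, and finite counting versions of our verifications of axioms (vi) and (viii). Recovering the base from the antipode is a standard idea for weak Hopf algebras \cite{BNS}.

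\subsection{Transversality and Duality}
Two points in \cite{C1} need correction, and the theorem is to be read accordingly.

First, \cite[Definition 3.6.1]{C1} requires all compositions in the axioms to be strongly transversal. With this clause the correspondence is false, already for $T^*G$ when $\dim N > 0$. We therefore read the axioms as equalities of relations. Section~\ref{sec:trans} shows that all but five of the compositions are then strongly transversal, that those five are clean, and that imposing the clause selects exactly the double groupoids with bijective double source map.

Second, the word ``pairs'' is essential. It is argued in \cite[\S3.8]{C1} that any one hopfoid gives a double groupoid, but Example~\ref{ex:nodual} is a hopfoid which does not. We show that a hopfoid comes from a double groupoid exactly when it has a dual.

\subsection*{Notation and Conventions}
Manifolds are Hausdorff, as they must be for identity relations to be closed. Composition of maps and relations is written by juxtaposition. The base of a groupoid is identified with its set of units, and two arrows are composable when the source of the first is the target of the second. A \emph{symplectic groupoid} is a Lie groupoid $S$ with a symplectic form $\omega$ for which the graph of the product $m$ is lagrangian in $\overline S \times \overline S \times S$; equivalently, $m^*\omega = pr_1^*\omega + pr_2^*\omega$. We use two standard facts. The units of a symplectic groupoid form a closed lagrangian submanifold, and its inversion is anti-symplectic \cite{CDW}. The image of a smooth idempotent self-map of a manifold is a closed submanifold \cite[\S1]{KMS}.

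\section{The Symplectic Category}

A \emph{canonical relation} $\Lambda: X \to X'$ is a closed lagrangian submanifold of $\overline X \times X'$, and $\Lambda^\dagger: X' \to X$ denotes its transpose. It is a \emph{reduction} if it is the graph of a surjective submersion defined on a closed submanifold of $X$, and a \emph{coreduction} if $\Lambda^\dagger$ is a reduction.

By a \emph{comonoid} structure on $S$ we mean a triple $(\Delta,\varepsilon,j)$ such that $\Delta^\dagger: S \times S \to S$, $\varepsilon^\dagger: pt \to S$ and $j$ are the product, units and inversion of a symplectic groupoid. These are the ``strongly positive symplectic $*$-comonoids'' of \cite{C1}, in the form given to them by Zakrzewski \cite{Z}.

\begin{defn}[Ca\~nez]\label{defn:hopfoid}
A \emph{symplectic hopfoid} consists of comonoids $(S,\Delta,\varepsilon,j)$ and $(C,\Delta_C,\varepsilon_C,j_C)$, reductions $L,R: S \to C$, a coreduction $E: C \to S$, a canonical relation $M: S \times S \to S$, and a symplectomorphism $I: S \to S$. With $\sigma$ the flip of $S \times S$, the following equalities of relations are required:
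\begin{enumerate}[(i)]
\item $LE = \id = RE$;
\item $LI = R$ and $RI = L$;
\item $\varepsilon_C L = \varepsilon = \varepsilon_C R$;
\item $M(M \times \id) = M(\id \times M)$;
\item $I^2 = \id$, $Ij = jI$, and $IM = M(I \times I)\sigma$;
\item $\Delta M = (M \times M)(\id \times \sigma \times \id)(\Delta \times \Delta)$;
\item $M(EL \times \id)\Delta = \id$ and $M(\id \times IER)\Delta = \id$;
\item $M(\id \times I)\Delta = EL$ and $M(I \times \id)\Delta = IER$.
\end{enumerate}
\end{defn}

Duality \cite[\S\S3.6, 3.8]{C1} exchanges product with coproduct and target with unit. Written out in full, it keeps the comonoid $C$ and makes the substitution
\[
(\Delta,\ \varepsilon,\ j;\ M,\ L,\ R,\ E,\ I) \longmapsto
(M^\dagger,\ \varepsilon_C E^\dagger,\ Ij;\ \Delta^\dagger,\ E^\dagger,\ E^\dagger I,\ L^\dagger,\ I).
\]
A \emph{pair of dual symplectic hopfoids} is a pair of hopfoids exchanged by this substitution.

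Two hopfoids are \emph{symplectomorphic} if there are symplectomorphisms of their total spaces and of their bases which intertwine all the data occurring in (i)--(viii). Note that $\Delta_C$ and $j_C$ do not occur there; see Remark~\ref{rmk:base}.

\section{Double Groupoids}

\subsection{Preliminaries}
Consider two symplectic groupoid structures on one symplectic manifold $(S,\omega)$, denoted as follows:
\begin{center}
\begin{tabular}{l|ccccc}
 & product & units & target & source & inversion \\ \hline
horizontal & $x \cdot y$ & $Q$ & $\ell$ & $r$ & $i$ \\
vertical & $x \circ y$ & $P$ & $b$ & $t$ & $j$
\end{tabular}
\end{center}
The letters $\ell,r,b,t$ stand for the left, right, bottom and top sides of a square. Put $B = P \cap Q$. Since bases are identified with units, the usual definition reads:

\begin{defn}
The two structures form a \emph{symplectic double groupoid} if:
\begin{enumerate}[(D1)]
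\item $\ell,r,i$ are homomorphisms for $\circ$, and $b,t,j$ are homomorphisms for $\cdot$\,;
\item $(x_1 \circ x_2) \cdot (y_1 \circ y_2) = (x_1 \cdot y_1) \circ (x_2 \cdot y_2)$ whenever the four inner products are defined;
\item $(P,\cdot)$ and $(Q,\circ)$ are Lie groupoids over the submanifold $B$, and the \emph{double source map} $(t,r): S \to P \times_B Q = \{(p,q) : rp = tq\}$ is a surjective submersion.
\end{enumerate}
Exchanging the two structures gives the \emph{transposed} double groupoid.
\end{defn}

Homomorphisms preserve targets, sources and inverses, so by (D1) each of $\ell,r,i$ commutes with each of $b,t,j$. We use this constantly. In particular $I = ij$ is an involutive symplectomorphism which reverses both products. Since $(t,r)I = (i \times j)(b,\ell)$, the map $(b,\ell)$ is a surjective submersion onto $\{(p,q) : \ell p = bq\}$.

The \emph{core} is $C = \{c \in S : tc \in B,\ rc \in B\}$. Its elements satisfy $tc = rtc = trc = rc$. Thus $C$ is the preimage under $(t,r)$ of the diagonal copy of $B$, so it is a closed submanifold and $t: C \to B$ is a surjective submersion. Write $\dim S = 2n$ and $\dim B = k$.\footnote{Components of $B$ of different dimensions would do no harm. Translations in $P$ and $Q$ identify source fibers, so $\dim B$ has the same value at the four corners of any square, and $S$ is a disjoint union of double groupoids with $k$ constant.} As $P$ and $Q$ have dimension $n$, the fibers of $(t,r)$ have dimension $k$, and $\dim C = 2k$.

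\subsection{The Core as a Reduction}
Below, $c$, $p$ and $q$ always denote elements of $C$, $P$ and $Q$.

\begin{lem}\label{lem:red}
The form $\omega_C = \omega|_C$ is symplectic, and the formulas
\[
L(c \cdot p) = c, \qquad F(c \circ q) = c
\]
define reductions $L, F: S \to C$ with domains $r^{-1}(B)$ and $t^{-1}(B)$. On these domains, $u = Lu \cdot tu$ and $v = Fv \circ rv$.
\end{lem}

\begin{proof}
Let $Y = r^{-1}(B)$, a closed submanifold of codimension $n-k$. The map $(c,p) \mapsto c \cdot p$ is a diffeomorphism from $\{(c,p) : rc = \ell p\}$ to $Y$, with inverse $u \mapsto (u \cdot itu,\ tu)$. Indeed, $t(c \cdot p) = p$; and for $u \in Y$ we have $ru = tru = rtu$, so $u \cdot itu$ is defined and both of its sources equal $\ell tu \in B$. Hence $L: Y \to C$ is a surjective submersion. Its fibers are $\ell$-fibers of $P$, and have dimension $n-k$.

Since $\omega$ is multiplicative and vanishes on $P$,
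\[
\omega|_Y = L^*\omega_C .
\]
So $\ker dL \subseteq (TY)^\perp$, and equality holds because both have rank $n-k$. The kernel of $L^*\omega_C$ lies in $(TY)^\perp = \ker dL$, so $\omega_C$ is nondegenerate. The graph of $L$ is isotropic of dimension $n+k$ in $\overline S \times C$, hence lagrangian. Transposing gives the claims about $F$.
\end{proof}

Now let $z \in S$ and $tc = b\ell z$. Applying (D2) to the array on the left gives the identity on the right, which also defines $c \act z$:
\begin{equation}\label{eq:act}
\begin{array}{|c|c|}\hline \ell z & z \\ \hline c & bz \\ \hline\end{array}
\qquad\qquad
c \act z \ :=\ (c \cdot bz) \circ z \ =\ (c \circ \ell z) \cdot z .
\end{equation}

\begin{lem}\label{lem:key}
Suppose that $u \circ z$ and $v \cdot z$ are defined. They are equal if and only if $Lu$ and $Fv$ are defined and equal.
\end{lem}

\begin{proof}
If $Lu = Fv = c$, then $u = c \cdot bz$ and $v = c \circ \ell z$, and \eqref{eq:act} applies. Conversely, applying $r$ to $u \circ z = v \cdot z$ gives $ru \circ rz = rz$, so $ru \in B$. Hence $u = c \cdot bz$ with $c = Lu$, and \eqref{eq:act} gives $v \cdot z = (c \circ \ell z) \cdot z$. Canceling $z$, we get $Fv = c$.
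\end{proof}

\begin{prop}[Brown--Mackenzie \cite{BM}, Mackenzie \cite{M}]\label{prop:core}
The core is a symplectic groupoid over $B$, with product $\act$, source $t$ and target $b\ell$.
\end{prop}

\begin{proof}
By \eqref{eq:act}, $c \act z$ has the same two sources as $z$, and $b\ell(c \act z) = b\ell c$. So $\act$ restricts to $C$, where the elements of $B$ are units. The two expressions in \eqref{eq:act} give $c \act (x \circ y) = (c \act x) \circ y$ and $c \act (x \cdot y) = (c \act x) \cdot y$, whence
\[
c \act (c' \act z) = ((c \act c') \cdot bz) \circ z = (c \act c') \act z .
\]
Every $c$ has the left inverse $Ljc$, since $(Ljc) \act c = jc \circ c = tc$. Thus $C$ is a Lie groupoid. Finally, $c \act c' = (c \cdot bc') \circ c'$ and $b^*\omega = 0$, so the product pulls $\omega_C$ back to $pr_1^*\omega_C + pr_2^*\omega_C$.
\end{proof}

\subsection{Double Groupoids \texorpdfstring{$\to$}{to} Hopfoids}
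Give $S$ the comonoid structure of its vertical groupoid and $C$ that of Proposition~\ref{prop:core}, and put
\[
M(x,y) = x \cdot y, \qquad I = ij, \qquad R = LI, \qquad E = F^\dagger .
\]
Thus $EL$ relates $u$ to $v$ exactly when $Lu = Fv$.

\begin{prop}\label{prop:forward}
These data form a symplectic hopfoid $H(S)$. Its dual is the hopfoid of the transposed double groupoid.
\end{prop}

\begin{proof}
Axioms (ii), (iv) and (v) are immediate, and (iii) holds because $L^{-1}(B) = P = I(P)$. Since $I$ reverses both products, conjugation by $I$ turns the first identities of (vii) and (viii) into the second ones, so we treat only the first.

(vii) The left side relates $u \circ z$ to $v \cdot z$ whenever both are defined and $Lu = Fv$. By Lemma~\ref{lem:key}, this condition says $u \circ z = v \cdot z$. Every element arises in this way, since $bz \circ z = z = \ell z \cdot z$.

(viii) The left side relates $x \circ jz$ to $x \cdot iz$. That is, it relates $u$ to $v$ when $u \circ z = v \cdot z$ for some $z$. By Lemma~\ref{lem:key}, this means that $Lu = Fv$ and that some $z$ has $(b,\ell)z = (tu,rv)$. The second condition follows from the first: if $u = c \cdot p$ and $v = c \circ q$, then $(tu,rv) = (p,q)$ and $\ell p = rc = tc = bq$.

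(i) Let $v = c \circ q \in E(c)$. Since $rv = q$, the element $v$ is in the domain of $L$ exactly when $v = c$, and $Lc = c$. It is in the domain of $R$ exactly when $\ell v = \ell c \circ q$ lies in $B$, that is, when $q = j\ell c$. In that case $tv$ and $\ell v$ both lie in $B$, so they are equal, and
\[
Iv \circ iv = itv = tv = \ell v = v \cdot iv .
\]
Lemma~\ref{lem:key} gives $Rv = LIv = Fv = c$.

(vi) By (D1) and (D2), the graph $\Gamma = \{(x,y,x \cdot y)\}$ is a subgroupoid of $(S,\circ)^3$. The axiom says that $\gamma = (x,y,u \circ v)$ lies in $\Gamma$ if and only if
\begin{equation}\label{eq:factor}
\gamma = (x_1,y_1,u) \circ (x_2,y_2,v) \quad\text{with both factors in } \Gamma .
\end{equation}
One direction is (D2). For the other, let $\gamma \in \Gamma$. Applying $tr$ to $x \cdot y = u \circ v$ gives $rty = trv$, so we can choose $y_2$ with $(t,r)y_2 = (ty,rv)$. Put $\gamma_2 = (v \cdot iy_2,\, y_2,\, v) \in \Gamma$. The elements $t\gamma$ and $t\gamma_2$ of $\Gamma$ agree in their last two entries, hence are equal. So $\gamma \circ j\gamma_2$ is defined, and is the required first factor.

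Finally, transposition fixes $I$, $C$ and $\act$. It exchanges $M$ with $\Delta^\dagger$, $L$ with $F$, $j$ with $i = Ij$, and $P$ with $Q = F^{-1}(B)$. This is the duality substitution.
\end{proof}

\subsection{Hopfoids \texorpdfstring{$\to$}{to} Double Groupoids}
Let $H$ be a symplectic hopfoid with total space $S$, and suppose that it has a dual. All we use of this assumption is:
\begin{equation}\label{eq:hyp}
\text{$M$ is the product of a symplectic groupoid with inversion $i = Ij$.}
\end{equation}
Take this groupoid as the horizontal structure on $S$, and the one with product $\Delta^\dagger$ as the vertical structure.

\begin{prop}\label{prop:converse}
These two structures form a symplectic double groupoid.
\end{prop}

\begin{proof}
The inclusion $\supseteq$ in (vi) is (D2), including the assertion that both sides are defined.

(D1) By (v), $j = Ii$ is a composite of two maps which reverse $\cdot$, so it is a homomorphism for $\cdot$. Hence
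\[
b(x \cdot y) = (x \cdot y) \circ (jx \cdot jy) = (x \circ jx) \cdot (y \circ jy) = bx \cdot by,
\]
and likewise for $t$. So the vertically composable pairs form a subgroupoid of $(S,\cdot)^2$. By (D2), $\circ$ is a homomorphism from it to $(S,\cdot)$, and therefore commutes with $\ell$, $r$ and $i$.

(D3) By (D1), $P$ and $Q$ are subgroupoids of $(S,\cdot)$ and $(S,\circ)$ with unit set $B$. This set is the image of the smooth idempotent $tr = rt$, so it is a closed submanifold. The retraction $t: Q \to B$ is submersive along $B$, and the submersion $r: S \to Q$ sends $P$ into $B$. Hence $tr: S \to B$ is submersive along $P$. As $tr = (r|_P)\,t$, the map $r: P \to B$ is a submersion. So $P \toto B$ is a Lie groupoid, and by symmetry so is $Q \toto B$.

If $rp = tq$, then $ip \cdot p = jq \circ q$. The inclusion $\subseteq$ in (vi) gives a factorization \eqref{eq:factor} with $y = p$ and $v = q$, and then $(t,r)y_2 = (p,q)$. So $(t,r)$ is surjective.

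Since $t$ is a submersion, $(t,r)$ is submersive at $s$ provided $dr$ maps $\ker dt_s$ onto $\ker d(t|_Q)_{rs}$.\footnote{Compare \cite[\S2.2]{St}. The analogous redundancy of the double source condition for VB-groupoids was noted in \cite{LS}.} Because $r(x \circ s) = rx \circ rs$, right translation reduces this to the case $s \in P$. There, given $\eta \in \ker d(t|_Q)_{rs}$, choose $\zeta \in T_sS$ with $dr\,\zeta = \eta$. Then $\zeta - dt\,\zeta$ lies in $\ker dt_s$, and $dr$ sends it to $\eta - dt\,\eta = \eta$.
\end{proof}

\begin{prop}\label{prop:unique}
The identity of $S$ extends uniquely to a symplectomorphism $H(S) \cong H$.
\end{prop}

\begin{proof}
The two hopfoids share $\Delta,\varepsilon,j,M$ and $I$. Write $C',L',R',E'$ for the remaining data of $H$. By (viii),
\[
E'L' = M(\id \times I)\Delta = EL .
\]
A coreduction sends distinct points to disjoint nonempty sets. So $L$ and $L'$ have the same domain $Y$ and the same fibers. Both are surjective submersions, hence $L' = \phi L$ for a unique diffeomorphism $\phi: C \to C'$. It is symplectic, since $L^*\phi^*\omega_{C'} = \omega|_Y = L^*\omega_C$. Canceling the surjection $L$ from $E'\phi L = EL$ and from $\varepsilon_{C'}\phi L = \varepsilon = \varepsilon_C L$ gives $E'\phi = E$ and $\varepsilon_{C'}\phi = \varepsilon_C$. Finally, $R' = L'I = \phi R$.
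\end{proof}

As in \cite{C1}, the next statement does not distinguish a double groupoid from its transpose.

\begin{thrm}\label{thrm:main}
Up to symplectomorphism, symplectic double groupoids are in bijection with pairs of dual symplectic hopfoids.
\end{thrm}

\begin{proof}
By Proposition~\ref{prop:forward}, a double groupoid and its transpose give a dual pair. By Propositions~\ref{prop:converse} and~\ref{prop:unique}, every dual pair arises in this way. A symplectomorphism $H(S) \cong H(S')$ preserves $M$ and $\Delta$, so it is an isomorphism of symplectic double groupoids. Conversely, such an isomorphism preserves everything used to build $H(S)$.
\end{proof}

The proof also shows that a hopfoid has a dual if and only if it satisfies \eqref{eq:hyp}. This condition does not follow from the axioms.

\begin{ex}\label{ex:nodual}
Let $S = C = \{0,1\}$, a zero-dimensional symplectic groupoid consisting of units, so that $\Delta$ is the diagonal map. Take $L = R = E = I = \id$ and $M(x,y) = xy$. The axioms hold because $M$ is an associative, commutative and idempotent operation, and all compositions are strongly transversal. But $M(0,0) = M(0,1)$, so $M$ is not a groupoid product. Nor is $E\varepsilon_C^\dagger = S$ a unit for $M$, contrary to \cite[Proposition 3.8.1]{C1}. The example was suggested by the weak antipodes on semigroup algebras in \cite{Li}.
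\end{ex}

\begin{rmk}\label{rmk:base}
The axioms allow any symplectic groupoid structure on $C$ with the right units, which is why symplectomorphisms of hopfoids are not asked to preserve $\Delta_C$. One may instead normalize it by Ca\~nez's formula $\Delta_C^\dagger = LM(E \times E)$, and then $\phi$ preserves it automatically. The formula holds in $H(S)$: a product $(c \circ q) \cdot (c' \circ q')$ is defined and lies in $r^{-1}(B)$ exactly when $q' \in B$ and $q = \ell c'$, and it then equals $c \act c'$.
\end{rmk}

\section{Transversality}\label{sec:trans}

The proof of Theorem~\ref{thrm:main} is complete. It remains to account for the clause omitted from Definition~\ref{defn:hopfoid}.

\begin{ex}
Let $S = T^*\R$, with both products given by addition in the fibers. This is the double groupoid $T^*G$ of the trivial groupoid $\R \toto \R$. Here $I = \id$, and the left side of (viii) is $\xi \mapsto (\eta,\xi-\eta) \mapsto \xi$. The intermediate point is not determined by the endpoints, so this composition is not strongly transversal.
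\end{ex}

Following \cite{LW}, a \emph{trajectory} of a chain of canonical relations $\Lambda_a: X_{a-1} \to X_a$, $1 \le a \le d$, is a tuple $(x_0,\dots,x_d)$ with $(x_{a-1},x_a) \in \Lambda_a$. The set $Z$ of trajectories is the intersection of $\prod \Lambda_a$ with $X_0 \times \prod_{0<a<d} \operatorname{diag}(X_a) \times X_d$. The chain is \emph{strongly transversal} if this intersection is transversal and the endpoint map $Z \to X_0 \times X_d$ is a proper embedding. We call it \emph{clean} if $Z$ is a submanifold, every trajectory of the tangent relations $T\Lambda_a$ is tangent to $Z$, and the endpoint map is a submersion onto a closed submanifold.

At a point of $Z$, the symplectic orthogonal of the sum of the tangent spaces to the two intersecting submanifolds consists of the tangent trajectories with zero endpoints. So a clean chain is strongly transversal exactly when its endpoint map is injective.

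\begin{prop}\label{prop:trans}
In $H(S)$, the right side of \textup{(vi)} and the four left sides in \textup{(vii)} and \textup{(viii)} are clean. Each of these five is strongly transversal if and only if the double source map is bijective, which forces $\dim B = 0$. All other compositions in the axioms are strongly transversal.
\end{prop}

\begin{proof}
Symplectomorphisms in a chain may be ignored. A reduction $\rho: Y \to X_1$ followed by a relation $\Lambda$ is strongly transversal, since $\rho$ is a submersion and the endpoint map identifies $Z$ with the closed submanifold $(\rho \times \id)^{-1}(\Lambda)$. As $L$, $R$ and $M$ are reductions, this leaves only (i) and the five listed chains.

By the proof of Proposition~\ref{prop:forward}, the two chains in (i) have a unique intermediate point, namely $c$ and $c \circ j\ell c$ respectively. The same proof parametrizes the remaining trajectories, up to conjugation by $I$:
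\begin{center}
\begin{tabular}{c|c|l}
axiom & endpoints & parameter \\ \hline
(vi) & $(x,y)$, $(u,v)$ & any $y_2$ with $(t,r)y_2 = (ty,rv)$ \\
(vii) & $s$, $s$ & any $z$ with $(t,r)z = (t,r)s$; then $u = s \circ jz$, $v = s \cdot iz$ \\
(viii) & $u$, $v$ & any $z$ with $(b,\ell)z = (tu,rv)$; then $x = u \circ z$
\end{tabular}
\end{center}
In each row the parameter can be read off from the trajectory, and the trajectory is obtained from the endpoints and the parameter by structure maps. So $Z$ is a submanifold, and its map onto the composite relation is a pullback of the surjective submersion $(t,r)$ or $(b,\ell)$. In (i) that map is a diffeomorphism.

These descriptions are purely algebraic, so they apply equally to the tangent double groupoid $TS$, whose core is $TC$ and whose relations are $TM$, $T\Delta$, $TL$, $TE$ and $TI$. Hence every tangent trajectory is tangent to $Z$, and all the chains are clean.

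In each row every fiber of $(t,r)$, respectively $(b,\ell)$, occurs: take $(x,y,u,v) = (\ell s,s,bs,s)$ in the first row and $(u,v) = (p,q)$ in the third. So the endpoint map is injective exactly when $(t,r)$ is. The fibers of $(t,r)$ have dimension $\dim B$.
\end{proof}

Thus Theorem~\ref{thrm:main} is unchanged if Definition~\ref{defn:hopfoid} requires these five compositions to be clean and the others to be strongly transversal. If it requires strong transversality throughout, then dual pairs correspond exactly to the symplectic double groupoids with bijective double source map, the so-called \emph{vacant} ones.

\section{Further Directions}

In the proof of Theorem~\ref{thrm:main}, the form $\omega$ served only to show that certain manifolds, maps and relations are symplectic or lagrangian. Omitting those steps gives the same correspondence between double Lie groupoids and pairs of dual Lie hopfoids \cite[\S3.7]{C1}.

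Example~\ref{ex:nodual} is possible because no axiom says that only arrows with matching source and target can be multiplied. This suggests:

\begin{ques}
Is there an identity of canonical relations, expressing this requirement, which together with (i)--(viii) is equivalent to the existence of a dual?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AN} N. Andruskiewitsch and S. Natale, \emph{Tensor categories attached to double groupoids}, Adv. Math. \textbf{200} (2006), 539--583. arXiv:math/0408045.

\bibitem{BNS} G. B\"ohm, F. Nill and K. Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra \textbf{221} (1999), 385--438.

\bibitem{BM} R. Brown and K. C. H. Mackenzie, \emph{Determination of a double Lie groupoid by its core diagram}, J. Pure Appl. Algebra \textbf{80} (1992), 237--272.

\bibitem{C1} S. Ca\~nez, \emph{Double groupoids, orbifolds, and the symplectic category}, Ph.D. thesis, University of California, Berkeley, 2011. arXiv:1105.2592.

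\bibitem{C2} S. Ca\~nez, \emph{Cores of symplectic double groupoids via reduction}, arXiv:1309.1362.

\bibitem{C3} S. Ca\~nez, \emph{Double groupoids and the symplectic category}, J. Geom. Mech. \textbf{10} (2018). arXiv:1707.07047.

\bibitem{CDW} A. Coste, P. Dazord and A. Weinstein, \emph{Groupo\"ides symplectiques}, Publ. D\'ep. Math. Univ. Claude-Bernard Lyon, Nouvelle S\'erie A \textbf{2} (1987), 1--62.

\bibitem{KMS} I. Kol\'a\v{r}, P. W. Michor and J. Slov\'ak, \emph{Natural Operations in Differential Geometry}, Springer, 1993.

\bibitem{Li} F. Li, \emph{Weak Hopf algebras and some new solutions of the quantum Yang--Baxter equation}, J. Algebra \textbf{208} (1998), 72--100.

\bibitem{LS} D. Li-Bland and P. \v{S}evera, \emph{Quasi-Hamiltonian groupoids and multiplicative Manin pairs}, Int. Math. Res. Not. (2011), 2295--2350.

\bibitem{LW} D. Li-Bland and A. Weinstein, \emph{Selective categories and linear canonical relations}, SIGMA \textbf{10} (2014), 100.

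\bibitem{M} K. C. H. Mackenzie, \emph{On symplectic double groupoids and the duality of Poisson groupoids}, Internat. J. Math. \textbf{10} (1999), 435--456.

\bibitem{St} L. Stefanini, \emph{On morphic actions and integrability of LA-groupoids}, arXiv:0902.2228.

\bibitem{W} A. Weinstein, \emph{Symplectic categories}, Port. Math. \textbf{67} (2010), 261--278.

\bibitem{Z} S. Zakrzewski, \emph{Quantum and classical pseudogroups I, II}, Comm. Math. Phys. \textbf{134} (1990), 347--370 and 371--395.

\end{thebibliography}

\end{document}
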